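\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title{Signature and compact leaves of Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We localize the signature of a closed manifold to the compact leaves of a
Killing foliation. We also determine the characteristic numbers whose
nonvanishing forces every leaf of a Riemannian foliation on a simply connected
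manifold to be compact. They are the combinations of the Euler characteristic
and the signature, except in dimension eight, where all Pontryagin numbers
have this property.
\end{abstract}

\maketitle

\section{Introduction}

When the circle acts on a closed oriented manifold $M$ of dimension $4m$, the
signature of $M$ can be read off from the fixed points:
\begin{equation*}
\sigma(M)=\sum_{Z}\sigma(Z),
\end{equation*}
where $Z$ runs over the suitably oriented components of the fixed set (see
\cite{AS}, \cite{KU}, \cite{HT}). Witten \cite{Wi} explained this formula by
means of the operator
\begin{equation*}
d_{s}=d+s\,i_{X},
\end{equation*}
where $X$ generates the action. Since $d_{s}^{2}=sL_{X}$, it is a differential
on invariant forms, and for $s\neq 0$ its cohomology is that of the fixed set.
If there are no fixed points, then the Euler characteristic and all Pontryagin
numbers of $M$ vanish.

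A Riemannian foliation with a noncompact leaf carries a weaker kind of
symmetry, defined only transversally to the leaves. Ghys \cite{Gh} proved that
a Riemannian foliation of a closed simply connected manifold with
$\chi(M)\neq 0$ has a compact leaf. Caramello and T\"oben \cite{CT} showed that
all of its leaves are then compact. This raises the question of which
Pontryagin numbers have the same effect. We have not found the question treated
in the literature, and we answer it here in every dimension.

We first show (Theorem \ref{LocThm}) that for any Killing foliation
\begin{equation*}
\sigma(M)=\sum_{Z}\sigma(Z),
\end{equation*}
where $Z$ now runs over the components of the union of the compact leaves. Our
main result (Theorem \ref{MainThm}) concerns the closed oriented
$4m$-manifolds with finite fundamental group that carry a Riemannian foliation
with a noncompact leaf. The linear combinations of the Euler characteristic and
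the Pontryagin numbers that vanish on all such manifolds form the space
\begin{equation*}
\begin{cases}
\operatorname{span}\{\chi,\ \sigma\} & \text{if } m\neq 2,\\
\operatorname{span}\{\chi,\ p_{1}^{2},\ p_{2}\} & \text{if } m=2.
\end{cases}
\end{equation*}
In particular, if $\pi_{1}(M)$ is finite and $\sigma(M)\neq 0$, then all leaves
of every Riemannian foliation of $M$ are compact.

Let us describe the setting informally; the definitions are in Section
\ref{PrelimSection}. A foliation is Riemannian if its normal bundle has a
metric that is invariant along the leaves. By Molino's theory \cite{Mo}, the
closure of a leaf is swept out by local transverse Killing fields. The
foliation is called Killing if these fields are globally defined, which is
automatic on a simply connected manifold. Such a field is represented by a
vector field on $M$, but the representative need not preserve any metric on
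$M$. Its invariant forms therefore need not compute the cohomology of $M$, and
Witten's argument does not apply directly. We apply it after passing to
cohomology along the leaves of an approximating foliation with compact leaves.
There the failure of invariance is measured by a single parallel automorphism,
which can be removed without changing the signature.

The localization theorems known for Killing foliations concern transverse
invariants: basic cohomology \cite{GT}, basic characteristic numbers \cite{To},
and the index of basic Dirac operators, including the basic signature
\cite{GL}. For the basic Euler characteristic of singular foliations, see
\cite{CS}. Our formula concerns the signature of $M$ itself, and the examples
in Section \ref{ExSection} show that Pontryagin numbers in general do not
localize in this way. The main theorem may be compared with Neumann's result
\cite{Ne} that the signature is the only obstruction to fibering over the
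circle within an oriented cobordism class.

In Section \ref{DeformSection}, we recall the deformation theorem of Haefliger
and Salem and record an algebraic lemma on signatures. In Section
\ref{FlatSection}, we localize signatures with flat coefficients on an orbifold
with a circle action. The formula for Killing foliations is proved in Section
\ref{LocSection}. We treat simply connected manifolds in Section
\ref{SimplySection} and prove the main theorem in Section \ref{MainSection}.
Section \ref{ExSection} contains the examples that establish its sharpness.

\section{Deforming Killing foliations}\label{DeformSection}

\subsection{Background and notation}\label{PrelimSection}

Throughout, $M$ is a closed, connected, oriented manifold, and (co)homology has
real coefficients. The signature of a manifold whose dimension is not divisible
by four is zero. Let $\F$ be a \textbf{Riemannian foliation} of $M$ with leaves
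of dimension $p$ and codimension $q$; that is, $TM/T\F$ has a
holonomy-invariant metric.

Molino \cite{Mo} associates to $\F$ a locally constant sheaf of Lie algebras of
transverse Killing fields. We say that $\F$ is a \textbf{Killing foliation} if
this sheaf is constant, as it is when $M$ is simply connected. Its global
sections then form an abelian Lie algebra $\mathfrak{a}$. The closure $J$ of any
leaf is a submanifold, and $\mathfrak{a}$ spans $TJ/T\F$ at each point of $J$.
We put $k=\dim\mathfrak{a}$. The leaf closures of largest dimension have
dimension $p+k$, so $k=0$ exactly when all leaves are compact.

Suppose that $\G$ is a Riemannian foliation of $M$ with compact leaves. Its leaf
space $B$ is a compact Riemannian orbifold, and the projection $\pi:M\to B$ has
local models
\begin{equation}\label{model}
(L\times U)/\Gamma\longrightarrow U/\Gamma .
\end{equation}
Here $L$ is the \textbf{generic leaf}, $U$ is a ball, and $\Gamma$ is a finite
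group acting freely on $L$ and effectively on $U$. Let $\widehat{M}$ and
$\widehat{B}$ be the orthonormal frame bundles of $TM/T\G$ and of $B$. Both are
closed manifolds, and $\widehat{M}\to\widehat{B}$ is an $O(q)$-equivariant fiber
bundle with fiber $L$.

The following theorem is due to Haefliger and Salem \cite[Theorems 3.4 and
3.7]{HS}, building on \cite{Gh}. We use it in the form given in \cite[Theorem
B]{CT}.

\begin{theorem}\label{DeformThm}
Let $\F$ be a Killing foliation of $M$. There are a Riemannian foliation $\G$ of
the same dimension with compact leaves, and an effective isometric action of the
torus $T^{k}$ on its leaf orbifold $B$, such that the leaf closures of $\F$ are
the preimages under $\pi$ of the orbits of $T^{k}$.
\end{theorem}

A leaf of $\F$ is compact exactly when its closure has dimension $p$. The union
of the compact leaves of $\F$ is therefore the preimage of the fixed set of
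$T^{k}$.

\subsection{Signatures of filtered complexes}

By a \textbf{paired complex} we mean a $\Z/2$-graded real complex $(C,D)$ with a
graded symmetric bilinear form such that $C^{\mathrm{even}}\perp
C^{\mathrm{odd}}$ and
\begin{equation*}
\langle Da,b\rangle=-(-1)^{|a|}\langle a,Db\rangle .
\end{equation*}
If $H(C)$ is finite dimensional and the induced form is nondegenerate, we write
$\sigma(C)$ for the signature of $H^{\mathrm{even}}(C)$. For the de Rham complex
of a closed oriented manifold of even dimension this is the usual signature,
because the degrees other than the middle one pair hyperbolically.

The next lemma is the argument of Chern, Hirzebruch and Serre \cite{CHS}.

\begin{lemma}\label{FilterLemma}
Let $C$ be a paired complex with a finite decreasing filtration by subcomplexes
$C_{i}$, and suppose that $\langle C_{i},C_{j}\rangle=0$ whenever $i+j>c$. Then
each page $E_{r}$ of the spectral sequence is a paired complex, in which
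$E_{r}^{i}$ pairs with $E_{r}^{c-i}$. If some $E_{r}$ is finite dimensional and
nondegenerate, then so is $H(C)$, and $\sigma(C)$ is the signature of
$E_{r}^{\mathrm{even}}$.
\end{lemma}

\begin{proof}
Represent elements of $E_{r}^{i}$ and $E_{r}^{c-i}$ by $a\in C_{i}$ and $b\in
C_{c-i}$ with $Da\in C_{i+r}$ and $Db\in C_{c-i+r}$. The number $\langle
a,b\rangle$ vanishes if $a\in C_{i+1}$, or if $a=Da'$ with $a'\in C_{i-r+1}$.
Hence the form descends to $E_{r}$, and $d_{r}$ inherits the adjointness
relation.

If $E_{r}$ is finite dimensional and nondegenerate, then $\im d_{r}$ is isotropic
with orthogonal complement $\ker d_{r}$. So $E_{r+1}$ is nondegenerate, and its
even part has the same signature. This continues to $E_{\infty}$, the associated
graded space of $H(C)$. It follows that the form on $H(C)$ is nondegenerate. By
a dimension count, the $j$-th step of the filtration of $H(C)$ has the
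$(c+1-j)$-th step as its orthogonal complement. Reduce by the largest step with
$j>c/2$, which is isotropic. What remains is $E_{\infty}^{c/2}$, or zero if $c$
is odd, and the even part of this space also carries the signature of
$E_{\infty}^{\mathrm{even}}$.
\end{proof}

\section{Flat bundles over orbifolds and circle actions}\label{FlatSection}

In this section $B$ is a compact connected orbifold with orientation line bundle
$o_{B}$. A suborbifold of $B$ keeps the local groups of $B$, which may act
ineffectively on it. Forms are invariant under the local groups, and integrals
over a chart are divided by the order of its group. Cohomology with coefficients
in a flat bundle is finite dimensional and satisfies Poincar\'e duality, as on a
manifold (compare \cite{Sa}).

\begin{definition}
A \textbf{duality bundle} of degree $p$ over $B$ is a graded flat real vector
bundle $E=\bigoplus_{v}E^{v}$ with a parallel, nondegenerate, graded symmetric
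pairing $E^{v}\otimes E^{p-v}\to o_{B}$.
\end{definition}

Assume that $p+\dim B$ is even. With the total grading and the form
$\langle\alpha,\beta\rangle=\int_{B}\alpha\wedge\beta$, the complex $\Omega(B,E)$
is a paired complex. We denote its signature by $\sigma(B,E)$. It vanishes unless
$p+\dim B$ is divisible by four.

Our main example comes from a foliation $\G$ with compact leaves. In the chart
(\ref{model}), let $\HH^{v}$ be the product bundle $U\times H^{v}(L)$ with the
diagonal action of $\Gamma$. These local bundles glue to a flat bundle $\HH$ over
$B$. Let $F$ be $B$ or a closed connected suborbifold of $B$, and put
$Z=\pi^{-1}(F)$. An orientation of $Z$ identifies $\HH^{p}|_{F}$ with $o_{F}$, by
integration over $L$. The cup product then makes $\HH|_{F}$ a duality bundle of
degree $p$. For fiber bundles, the following lemma is due to Meyer \cite{Me}.

\begin{lemma}\label{LerayLemma}
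If $Z$ is oriented and of even dimension, then $\sigma(Z)=\sigma(F,\HH)$.
\end{lemma}

\begin{proof}
Filter $\Omega(Z)$ by the number of factors that are pulled back from the base
in the charts (\ref{model}). This gives the multiplicative Leray spectral
sequence, with $E_{1}=\Omega(F,\HH)$ and $E_{2}=H(F,\HH)$. The form induced on
$E_{2}$ is the Poincar\'e pairing. Apply Lemma \ref{FilterLemma} with $c=\dim F$.
\end{proof}

\begin{lemma}\label{IsoLemma}
If $I$ is a graded, flat, isotropic subbundle of a duality bundle $E$, then
$\sigma(B,E)=\sigma(B,I^{\perp}/I)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{FilterLemma} with $c=0$ to the filtration $C_{-1}=\Omega(B,E)$,
$C_{0}=\Omega(B,I^{\perp})$, $C_{1}=\Omega(B,I)$. On the page $E_{1}$, the
summands $H(B,E/I^{\perp})$ and $H(B,I)$ are isotropic and dual to each other.
The remaining summand is $H(B,I^{\perp}/I)$.
\end{proof}

Now let $B$ be an effective Riemannian orbifold on which $\R/\Z$ acts
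isometrically, with generator $X$. The zero set of $X$ is a disjoint union $F$ of
closed connected suborbifolds $F_{j}$. On the normal bundle $\nu_{j}$ of $F_{j}$,
the map $\nabla X$ is invertible and skew-symmetric. We orient $\nu_{j}$ so that
$X$ rotates its planes with positive speeds. This identifies $o_{F_{j}}$ with the
restriction of $o_{B}$, so duality bundles over $B$ restrict to duality bundles
over $F_{j}$.

Let $E$ be a flat bundle over $B$. The action lifts to the frame bundle
$\widehat{B}$. Parallel transport once around its orbits defines a parallel
automorphism $\mu$ of $E$, which we call the \textbf{monodromy}. The operator
$L_{X}=di_{X}+i_{X}d$ generates a flow on $\Omega(B,E)$, and
\begin{equation}\label{monodromy}
\mu^{-1}-1=e^{L_{X}}-1=dh+hd,\qquad h=\int_{0}^{1}i_{X}e^{tL_{X}}\,dt .
\end{equation}
The same identity holds on $F$. The monodromy of $o_{B}$ is trivial, since each
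frame determines an orientation. Hence $\mu$ preserves the pairing of any duality
bundle.

\begin{lemma}\label{MonoLemma}
For every duality bundle $E$ there is a duality bundle $E_{0}$ of the same degree
with trivial monodromy such that $\sigma(B,E)=\sigma(B,E_{0})$ and
$\sigma(F_{j},E)=\sigma(F_{j},E_{0})$ for all $j$.
\end{lemma}

\begin{proof}
Write $E=E'\oplus E''$, where $\mu$ is unipotent on $E'$ and $\mu-1$ is
invertible on $E''$. These are graded flat subbundles. They are orthogonal
because $\mu$ preserves the pairing. By (\ref{monodromy}), the identity of
$\Omega(B,E'')$ is null-homotopic, and so is that of $\Omega(F_{j},E'')$. We may
therefore assume that $\mu$ is unipotent.

Then $N=\log\mu$ is parallel, nilpotent and skew-adjoint. If $N\neq 0$, let
$r\geq 1$ be the largest integer with $N^{r}\neq 0$. The flat subbundle $I=\im
N^{r}$ is isotropic, because $N^{2r}=0$. By Lemma \ref{IsoLemma}, applied to $B$
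and to each $F_{j}$, we may replace $E$ by $I^{\perp}/I$. This lowers the rank,
so the process ends with a bundle on which $N=0$.
\end{proof}

Suppose from now on that $\mu=1$. The flow on $\Omega(B,E)$ is then periodic. By
averaging, the subcomplex $C=\ker L_{X}$ of invariant forms computes $H(B,E)$. On
$C$ we have Witten's differential
\begin{equation*}
D=d+i_{X}.
\end{equation*}
The next lemma is the usual localization argument of \cite{AB} and \cite{BV},
with flat coefficients.

\begin{lemma}\label{RestrictLemma}
Restriction induces an isomorphism $H(C,D)\to H(F,E)$. Moreover, if $\omega$ is
an invariant $D$-closed form with values in $o_{B}$, then
\begin{equation*}
\int_{B}\omega=\sum_{j}\int_{F_{j}}\omega\wedge e_{j}^{-1}.
\end{equation*}
Here $e_{j}$ is a closed even form on $F_{j}$. Its component of degree zero is a
nonzero constant, which is positive if the codimension of $F_{j}$ is divisible by
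four.
\end{lemma}

\begin{proof}
Let $\vartheta$ be the one-form dual to $X$. Away from $F$, the form
$D\vartheta=|X|^{2}+d\vartheta$ is invertible, and
$\eta=\vartheta\wedge(D\vartheta)^{-1}$ satisfies $D\eta=1$. So the $D$-cohomology
of every invariant open subset of $B\setminus F$ vanishes. An invariant tubular
neighborhood of $F$ has an equivariant radial retraction $\rho$ onto $F$, which
lifts to $E$ by parallel transport. The associated homotopy operator anticommutes
with $i_{X}$. Thus the $D$-cohomology of the neighborhood is $H(F,E)$, and the
first claim follows from the Mayer--Vietoris sequence.

Let $\Phi_{j}$ be an equivariant Thom form of $\nu_{j}$ supported in this
neighborhood. The construction in \cite{MQ} is invariant under the local groups,
so it applies on an orbifold. Let $e_{j}$ be the restriction of $\Phi_{j}$ to
$F_{j}$. If $\nu_{j}$ has rank $2r$ and rotation speeds $w_{1},\dots,w_{r}>0$,
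then the constant term of $e_{j}$ is $(\pm 2\pi)^{-r}w_{1}\cdots w_{r}$, with a
universal sign. The form
\begin{equation*}
\omega-\sum_{j}\Phi_{j}\wedge\rho^{*}\bigl(\omega|_{F_{j}}\wedge e_{j}^{-1}\bigr)
\end{equation*}
is $D$-closed and restricts to zero on $F$. By the first claim it is $D$-exact,
so its integral vanishes. This is the stated formula.
\end{proof}

\begin{proposition}\label{OrbifoldProp}
Let $E$ be any duality bundle of degree $p$ over $B$, where $n=p+\dim B$ is
divisible by four. Then
\begin{equation*}
\sigma(B,E)=\sum_{j}\sigma(F_{j},E).
\end{equation*}
\end{proposition}

\begin{proof}
By Lemma \ref{MonoLemma} we may assume that $\mu=1$. Then $(C,D)$ is a paired
complex. Let $C^{i}$ denote the invariant forms of total degree $i$, and put
\begin{equation*}
C_{-j}=\bigoplus_{i<j}C^{i}\oplus\bigl(C^{j}\cap\ker d\bigr).
\end{equation*}
We have $dC_{-j}\subset C_{-j}$. Since $di_{X}=-i_{X}d$ on $C$, we also have
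$i_{X}C_{-j}\subset C_{-j+1}$. So this is a filtration of $(C,D)$ by
subcomplexes, and its first page is $H(C,d)=H(B,E)$. Clearly $\langle
C_{-i},C_{-j}\rangle=0$ if $i+j<n$. Lemma \ref{FilterLemma}, with $c=-n$, gives
$\sigma(C,D)=\sigma(B,E)$.

By Lemma \ref{RestrictLemma}, $H(C,D)$ is the orthogonal sum of the spaces
$H(F_{j},E)$, with the forms $\int_{F_{j}}\alpha\wedge\beta\wedge e_{j}^{-1}$.
Filter $H(F_{j},E)$ by form degree and use Lemma \ref{FilterLemma} with zero
differential and $c=\dim F_{j}$. It shows that replacing $e_{j}$ by its constant
term does not change the signature. If the codimension of $F_{j}$ is divisible by
four, this constant is positive and the summand has signature $\sigma(F_{j},E)$.
Otherwise $p+\dim F_{j}\equiv 2\pmod 4$, and both numbers are zero.
\end{proof}

\section{Localization and characteristic numbers}

\subsection{Localization to the compact leaves}\label{LocSection}

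Let $\F$ be a Killing foliation of $M$, and let $\Sigma$ be the union of its
compact leaves. Take $\G$, $B$ and $T^{k}$ from Theorem \ref{DeformThm}. Only
finitely many isotropy algebras occur, so some circle in $T^{k}$ has the same
fixed set $F$ as $T^{k}$. (If $k=0$, take the trivial action.) By (\ref{model}),
the components $Z_{j}=\pi^{-1}(F_{j})$ of $\Sigma$ are closed submanifolds of $M$
with normal bundles $\pi^{*}\nu_{j}$. We orient $Z_{j}$ by means of the
orientations of $M$ and $\nu_{j}$.

\begin{theorem}\label{LocThm}
Let $\F$ be a Killing foliation of a closed oriented manifold $M$ of dimension
$4m$. Then
\begin{equation*}
\sigma(M)=\sum_{j}\sigma(Z_{j}),
\end{equation*}
where the $Z_{j}$ are the components of the union of the compact leaves, oriented
as above.
\end{theorem}

\begin{proof}
Lemma \ref{LerayLemma} and Proposition \ref{OrbifoldProp} give
\begin{equation*}
\sigma(M)=\sigma(B,\HH)=\sum_{j}\sigma(F_{j},\HH)=\sum_{j}\sigma(Z_{j}).
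\qedhere
\end{equation*}
\end{proof}

\begin{corollary}
A Killing foliation of a closed oriented manifold with nonzero signature has a
compact leaf.
\end{corollary}

\subsection{Foliations of simply connected manifolds}\label{SimplySection}

In this subsection $M$ is simply connected and $\F$ has a noncompact leaf. Thus
$\F$ is Killing and $k\geq 1$. We keep the foliation $\G$ of Theorem
\ref{DeformThm}, with leaf orbifold $B$ and generic leaf $L$.

\begin{lemma}\label{BettiLemma}
We have $b_{1}(L)\geq 1$.
\end{lemma}

\begin{proof}
The points of $B$ with trivial local group form a dense invariant open set, and
so do the points with $k$-dimensional orbit. Let $J$ be the preimage of an orbit
that lies in both sets. Then $J$ fibers over a $k$-torus with fiber $L$, so
$b_{1}(J)\leq k+b_{1}(L)$.

On the other hand, $J$ is a leaf closure of $\F$ of dimension $p+k$. A basis of
$\mathfrak{a}$ therefore trivializes $TJ/T\F$. Its elements preserve $\F$ and
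commute modulo $T\F$, so the dual one-forms $\omega_{1},\dots,\omega_{k}$ on $J$
are closed. Let $\Lambda\subset\R^{k}$ be their group of periods. It spans
$\R^{k}$, for otherwise some nontrivial combination of the $\omega_{i}$ would be
exact and would have a zero. If $\Lambda$ had rank $k$, it would be a lattice.
The leaves of $\F$ in $J$ would then be the components of the fibers of a
submersion $J\to\R^{k}/\Lambda$, contrary to their being dense. Hence
$b_{1}(J)\geq k+1$.
\end{proof}

The flat bundle $\pi^{*}\HH$ over $M$ is trivialized by parallel sections, and
these descend to $B$. So $B$ is orientable, and the Leray spectral sequence of
$\pi$ has
\begin{equation*}
E_{2}=H(B)\otimes H(L).
\end{equation*}
Since $H^{1}(M)=0$, we have $H^{1}(B)=0$, and $d_{2}:H^{1}(L)\to H^{2}(B)$ is
injective. Fix a nonzero $\theta\in H^{1}(L)$ and a linear functional $\lambda$
on $H^{2}(B)$ with $\lambda(d_{2}\theta)=1$. Then $\delta=(\lambda\otimes
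1)d_{2}$ is a derivation of $H(L)$ of degree $-1$ with $\delta\theta=1$.
Therefore
\begin{equation}\label{Cartan}
a=\delta(\theta a)+\theta\,\delta a\qquad\text{for all }a\in H(L).
\end{equation}

\begin{proposition}\label{VanishProp}
The Euler characteristics and the signatures of $L$ and $M$ vanish.
\end{proposition}

\begin{proof}
By (\ref{Cartan}), multiplication by $\theta$ has kernel $\theta H(L)$. Hence
$\chi(L)=0$, and $\chi(M)=\chi(E_{2})=0$. By Poincar\'e duality, the same kernel
is the orthogonal complement of $\theta H(L)$. Thus $\theta H(L)$ is its own
orthogonal complement in $H(L)$, and $H(B)\otimes\theta H(L)$ is its own
orthogonal complement in $E_{2}$. So $\sigma(L)=0$, and $\sigma(M)=0$ by Lemma
\ref{LerayLemma}.
\end{proof}

The statement about $\chi(M)$ is the theorem of \cite{CT}. To treat dimension
eight we need one more vanishing result. An analogous statement for bundles with
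aspherical fibers appears in \cite{HLLR}.

\begin{lemma}\label{EulerLemma}
The real Euler class of $T\G$ is zero.
\end{lemma}

\begin{proof}
Applying the Borel construction to $\widehat{M}\to\widehat{B}$ gives a fibration
with fiber $L$ whose total space is homotopy equivalent to $M$. So every element
of $\pi_{1}(L)$ comes from $\pi_{2}$ of the base. By \cite{Go}, it is then the
trace of the base point under a loop of self-maps of $L$ starting at the identity.
By Lemma \ref{BettiLemma}, $L$ has a connected infinite cyclic cover
$\widetilde{L}$. Lifting these loops shows that its deck transformations are
homotopic to the identity. Now $H_{*}(\widetilde{L})$ is finitely generated over
$\R[t,t^{-1}]$, and $t$ acts trivially. Hence $H_{*}(\widetilde{L})$ is finite
dimensional.

Let $N=(\widehat{M}\times_{\widehat{B}}\widehat{M})/O(q)$ be the graph of $\G$. It
is a closed orientable manifold, and the first projection $N\to M$ is a fiber
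bundle with fiber $L$. The diagonal is a section with normal bundle $T\G$. Since
$M$ is simply connected and there is a section, $\pi_{1}(N)\cong\pi_{1}(L)$. We
obtain an infinite cyclic cover $\widetilde{N}$ that fibers over $M$ with fiber
$\widetilde{L}$, and the section lifts to it.

By the Serre spectral sequence, $H_{*}(\widetilde{N})$ is finite dimensional, so it
is carried by a compact set $A$. It is also carried by each translate of $A$ under
a deck transformation, and some translate is disjoint from $A$. Consequently all
intersection numbers of homology classes in $\widetilde{N}$ vanish. For $z\in
H_{p}(M)$, the number $\langle e(T\G),z\rangle$ is the intersection number of $z$
with the lifted section, and so it is zero.
\end{proof}

\begin{proposition}\label{EightProp}
If $\dim M=8$, then all Pontryagin numbers of $M$ vanish.
\end{proposition}

\begin{proof}
Since $7p_{2}[M]-p_{1}^{2}[M]=45\,\sigma(M)=0$, it suffices to show that one of the
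two numbers is zero. We have $H^{2}(B)\neq 0$ and $H^{q-1}(B)\cong H^{1}(B)=0$.
Also $p\geq 1$. Hence $q=2$ or $4\leq q\leq 7$.

Suppose that $q=2$. Then $H^{1}(L)=\R\theta$, and the spectral sequence gives
\begin{equation*}
H^{4}(M)\cong\ker\bigl(\delta|_{H^{4}(L)}\bigr)\oplus
H^{2}(L)/\delta H^{3}(L).
\end{equation*}
For $a\in H^{2}(L)$, the class $\delta a$ is a multiple of $\theta$. So
$a=\delta(\theta a)$ by (\ref{Cartan}), and the second summand is zero. Now let
$a\in H^{4}(L)$ with $\delta a=0$. The class $\theta a\in H^{5}(L)$ pairs trivially
with $H^{1}(L)=\R\theta$, so $\theta a=0$, and (\ref{Cartan}) gives $a=0$. Thus
$H^{4}(M)=0$, and $p_{1}^{2}[M]=0$.

Suppose that $4\leq q\leq 7$, so that $p\leq 4$. From $TM\cong T\G\oplus\pi^{*}TB$
and $H^{8}(B)=0$ we get
\begin{equation*}
p_{2}(M)=\pi^{*}p_{1}(B)\cdot p_{1}(T\G)+p_{2}(T\G).
\end{equation*}
The last term vanishes for $p\leq 3$. For $p=4$ it equals $e(T\G)^{2}$, which is
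zero by Lemma \ref{EulerLemma}. Consider the first term. If $p\leq 2$, then
$p_{1}(T\G)=0$, again by Lemma \ref{EulerLemma}. If $p=3$, then $p_{1}(B)\in
H^{4}(B)\cong H^{1}(B)=0$. If $p=4$, the integral of the first term is a multiple
of $p_{1}[L]=3\,\sigma(L)=0$. In all cases $p_{2}[M]=0$.
\end{proof}

\subsection{The main theorem}\label{MainSection}

\begin{theorem}\label{MainThm}
Let $P$ be a real linear combination of the Euler characteristic and the
Pontryagin numbers of $4m$-manifolds, $m\geq 1$. Consider the following
property.
\begin{quote}
If $M$ is a closed connected oriented $4m$-manifold with finite fundamental group
and $P(M)\neq 0$, then all leaves of every Riemannian foliation of $M$ are
compact.
\end{quote}
If $m\neq 2$, then $P$ has this property if and only if it is a linear combination
of $\chi$ and $\sigma$. If $m=2$, then every $P$ has this property. The same
statements hold when only simply connected manifolds are allowed.
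\end{theorem}

\begin{proof}
Passing to the universal cover multiplies $P(M)$ by the order of $\pi_{1}(M)$, and
a noncompact leaf lifts to a noncompact leaf. So Propositions \ref{VanishProp} and
\ref{EightProp} show that the numbers listed have the property. For $m\leq 2$ there
are no others.

Let $m\geq 3$. In Examples \ref{SixExample} and \ref{FourExample} we construct
simply connected manifolds $M_{j}$ of dimension $4j$, for $j\geq 2$, with
$\sigma(M_{j})=0$ and with nonzero Thom--Milnor number $s_{j}$. By Thom's theorem
\cite{Th}, they form, together with $\mathbb{CP}^{2}$, a system of polynomial
generators of $\Omega^{SO}_{*}\otimes\mathbb{Q}$. The kernel of the signature is
the ideal generated by the $M_{j}$. In dimension $4m$ it is therefore spanned by
products $M_{j}\times N$ with $N$ simply connected, where $\dim N\geq 4$ if $j=2$.

The examples also show that each such product has the same Pontryagin numbers as a
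simply connected manifold that carries a Riemannian foliation with a noncompact
leaf. These manifolds have $\chi=0$. If $P$ has the property, it vanishes on all of
them. Its Pontryagin part thus vanishes on the kernel of the signature, and so is
a multiple of the signature.
\end{proof}

\section{Examples}\label{ExSection}

The foliations in the first three examples arise in the same way. Suppose that
$T^{2}$ acts effectively and without fixed points on a closed connected manifold
$Y$. A dense one-parameter subgroup acts locally freely, because each isotropy
algebra is a proper rational subspace. It preserves a metric, so its orbits form a
Riemannian foliation, and the generic orbit is noncompact. Given any fiber bundle
$M\to Y$ with closed connected fiber, the preimages of these orbits form a
Riemannian foliation of $M$ with a noncompact leaf.

We also use projective bundles. Let $V$ be a complex bundle of rank $r$ with Chern
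roots $y_{i}$ over a stably parallelizable closed manifold. Let $\xi$ be the first
Chern class of the hyperplane bundle of $\mathbb{P}(V)$. Then
$\sum_{i}c_{i}(V)\xi^{r-i}=0$, and if $\dim\mathbb{P}(V)=4j$,
\begin{equation}\label{snumber}
s_{j}(\mathbb{P}(V))=\sum_{i=1}^{r}(\xi+y_{i})^{2j}\,[\mathbb{P}(V)].
\end{equation}

\begin{example}\label{SixExample}
Let $Y=S^{3}\times S^{3}$, with the product of the two Hopf actions. For $j\geq 3$
put $r=2j-2$. Choose a bundle of rank $r$ over $S^{6}$ with $c_{3}\neq 0$, and let
$V$ be its pullback under a map $Y\to S^{6}$ of degree one. Put
$M_{j}=\mathbb{P}(V)$. Here $\xi^{r+2}=-c_{3}\xi^{r-1}$, and the only nonzero power
sum of positive degree is $\sum y_{i}^{3}=3c_{3}$. By (\ref{snumber}),
\begin{equation*}
s_{j}(M_{j})=\Bigl(3\tbinom{2j}{3}-r\Bigr)\,c_{3}(V)[Y]\neq 0 .
\end{equation*}
For every closed simply connected $N$, the manifold $M_{j}\times N$ is simply
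connected and fibers over $Y$. It therefore has a Riemannian foliation with a
noncompact leaf. In particular $\sigma(M_{j})=0$, by Proposition \ref{VanishProp}.
This foliation has no compact leaves at all, so Theorem \ref{LocThm} has no
analogue for the number $s_{j}$.
\end{example}

\begin{example}\label{FourExample}
Let $M_{2}=\mathbb{P}(V)$, where $V$ is a bundle of rank three over $S^{4}$ with
$c_{2}\neq 0$. Now $\xi^{4}=-c_{2}\xi^{2}$ and $\sum y_{i}^{2}=-2c_{2}$, so
\begin{equation*}
s_{2}(M_{2})=-15\,c_{2}(V)[S^{4}]\neq 0 .
\end{equation*}
The space $H^{4}(M_{2})$ has basis $\xi^{2},c_{2}$, and $c_{2}^{2}=0$. Hence
$\sigma(M_{2})=0$. By Proposition \ref{EightProp}, no Riemannian foliation of
$M_{2}$ has a noncompact leaf.

Let $N$ be closed and simply connected, of dimension $n\geq 4$. We let $(a,b)\in
T^{2}$ act on
\begin{equation*}
Y_{0}=S^{1}\times S^{3}\times N\qquad\text{and}\qquad Y_{1}=S^{3}\times S^{n+1}
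\end{equation*}
by
\begin{equation*}
(z,w_{1},w_{2},x)\mapsto(az,w_{1},bw_{2},x),\qquad
(z_{1},z_{2},y)\mapsto(az_{1},bz_{2},y).
\end{equation*}
Neither action has fixed points. The orbits of $(1,1,0,x_{0})$ and $(1,0,y_{0})$
have equivariantly diffeomorphic tubular neighborhoods $S^{1}\times\Delta$. Here
$\Delta$ is a ball in $\C\oplus\R^{n+1}$, and $b$ rotates $\C$. Remove the
interiors of these neighborhoods and glue the boundaries, using a reflection of
$\R^{n+1}$ if the orientations require it. The result is an oriented manifold $Y$
with an effective action of $T^{2}$ without fixed points. The removed circle
generates $\pi_{1}(Y_{0})$, and $Y_{1}$ is simply connected. By van Kampen's
theorem, $Y$ is simply connected.

Choose a map $S^{1}\times S^{3}\to S^{4}$ of degree one that is constant outside a
small ball, disjoint from the projection of the removed neighborhood. It induces a
map $g:Y\to S^{4}$ that is constant on the part coming from $Y_{1}$. The manifold
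$M=\mathbb{P}(g^{*}V)$ is simply connected and fibers over $Y$. So it has a
Riemannian foliation with a noncompact leaf.

Attaching $S^{1}\times\Delta\times[0,1]$ to $(Y_{0}\sqcup Y_{1})\times[0,1]$ gives
a cobordism from $Y_{0}\sqcup Y_{1}$ to $Y$, and $g$ extends over it. Thus $M$ is
cobordant to the union of $Y_{1}\times\mathbb{CP}^{2}$, which bounds, and
$M_{2}'\times N$, where $M_{2}'$ is the pullback of $M_{2}$ to $S^{1}\times S^{3}$.
The map $M_{2}'\to M_{2}$ has degree one and preserves the stable tangent bundle.
Therefore $M$ has the same Pontryagin numbers as $M_{2}\times N$.
\end{example}

\begin{example}
Atiyah and Hirzebruch \cite{AH} proved that the $\widehat{A}$-genus of a closed
connected spin manifold with a nontrivial circle action vanishes. This has no
analogue for noncompact leaves. By \cite[Theorem 1.4]{HSS}, for all large $m$
there is a closed spin $4m$-manifold $M$ with $\widehat{A}(M)\neq 0$ that fibers
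over $S^{3}$ with simply connected fiber. Taking $Y=S^{3}$ with its linear action
of $T^{2}$, we obtain a Riemannian foliation of codimension two of the simply
connected manifold $M$ with a noncompact leaf.
\end{example}

\begin{example}
We check Theorem \ref{LocThm} in a case where both sides are nonzero. Let $W$ be a
closed oriented four-manifold with $\sigma(W)\neq 0$ and $b_{1}(W)>0$. Let
$\pi_{1}(W)$ act on $\mathbb{CP}^{2}$ through an epimorphism onto a dense cyclic
subgroup of $T^{2}$, and put
\begin{equation*}
M=\widetilde{W}\times_{\pi_{1}(W)}\mathbb{CP}^{2}.
\end{equation*}
The images of the sets $\widetilde{W}\times\{x\}$ are the leaves of a Killing
foliation. Its compact leaves are three copies of $W$, one for each fixed point of
$T^{2}$. For the circle with homogeneous weights $(0,1,2)$, the tangential weights
are $(1,2)$, $(-1,1)$ and $(-2,-1)$. So exactly one copy has its orientation
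reversed, and the theorem gives
\begin{equation*}
\sigma(M)=\sigma(W)-\sigma(W)+\sigma(W)=\sigma(W).
\end{equation*}
This is correct, since $M$ is diffeomorphic to $W\times\mathbb{CP}^{2}$. All other
leaves are noncompact. Thus the hypothesis on the fundamental group in Theorem
\ref{MainThm} cannot be replaced by the assumption that the foliation is Killing.
\end{example}

\end{document}
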